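\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,geometry}
\renewcommand\phi\varphi
\newcommand\PP{\mathcal P}
\newcommand\NN{\mathcal N}
\newcommand\Sg{\mathfrak S}
\newcommand\li{\operatorname{li}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\title[Euler's totient to large moduli]{Distribution of Euler's totient to large moduli: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution of $\phi(n)$, for $n\le x$, in coprime residue classes to moduli $q\le Q(x):=x^{(\log_3x+\log_4x)/\log_2x}$ with $(q,6)=1$. Apart from certain large composite moduli that can occur only if there is a Landau--Siegel zero, we show that equidistribution holds if and only if $\sum_{P\le x,\,(P-1,q)=1}1/P-\log_3x\to\infty$. We deduce, unconditionally, the exact range in which equidistribution is uniform over all moduli coprime to $6$, as well as equidistribution modulo every prime $5\le p\le Q(x)$. Under a standard conjecture on smooth shifted primes, equidistribution fails for every prime $p\ge Q(x)x^{\epsilon/\log_2x}$.
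\end{abstract}
\maketitle

\section{Introduction}
Let $\phi$ be \textsf{Euler's totient}. Write $N(x;q,a)$ for the number of $n\le x$ with $\phi(n)\equiv a\pmod q$, and $N(x;q)$ for the number with $(\phi(n),q)=1$. In this paper we ask when, as $x\to\infty$,
\begin{equation}\label{eq:WUD}
N(x;q,a)\sim\frac{N(x;q)}{\phi(q)}\quad\text{uniformly for $a$ coprime to $q$}.
\end{equation}
The modulus, prime or composite, is allowed to be as large as
\[ Q=Q(x):=\exp\left(\frac{\log x}{\log_2x}(\log_3x+\log_4x)\right), \]
where $\log_k$ is the $k$-fold iterated logarithm.

For fixed $q$, Narkiewicz \cite{Nar} showed that $\phi$ is equidistributed in the coprime classes exactly when $(q,6)=1$. Lebowitz-Lockard, Pollack, and Singha Roy \cite[Theorem 1.1]{LPS} treated growing prime moduli $p\le(\log x)^C$, for any fixed $C$. Pollack and Singha Roy extended this to all $q\le(\log x)^C$ coprime to $6$ \cite{PS23}, and later supplied a strong error term \cite{PS24}. These arguments rest on the Siegel--Walfisz theorem, and we know of no published result with a wider range.

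By the Landau--Page theorem \cite[Chapter 11]{MV}, there is an absolute $c_1>0$ such that at most one real primitive character of conductor at most $Q$ has an $L$-function with a real zero exceeding $1-c_1/\log Q$. If this character exists, we call the multiples of its conductor \textsf{exceptional}. Our main theorem is the following criterion.

\begin{thm}\label{thm:main}
Fix $\epsilon>0$. Let $x\to\infty$, and let $q=q(x)$ be coprime to $6$, with $5\le q\le Q(x)$. Assume at least one of the following:
\[ \textup{(a) }\phi(q)\ge\epsilon q,\qquad \textup{(b) }q\le\exp((\log x)^{1-\epsilon}),\qquad \textup{(c) $q$ is not exceptional}. \]
Then \eqref{eq:WUD} holds if and only if
\begin{equation}\label{eq:crit}
\sum_{\substack{P\le x\ \mathrm{prime}\\(P-1,q)=1}}\frac1P-\log_3x\to\infty.
\end{equation}
\end{thm}

When \eqref{eq:crit} fails, products of two primes overload the class $1\bmod q$. This never happens for prime moduli, and so the formula of \cite{LPS} extends to the whole of our range.

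\begin{thm}\label{thm:prime}
Let $x,p\to\infty$, with $p\le Q(x)$ prime. Uniformly for $p\nmid a$,
\[ N(x;p,a)\sim\frac{x}{p(\log x)^{1/(p-1)}}. \]
\end{thm}

For general moduli the breakdown comes much earlier, and the criterion locates it unconditionally. Put $c_0=4e^{-\gamma}\prod_{\ell>2}(1-(\ell-1)^{-2})=1.4826\ldots$, the product being over primes.

\begin{thm}\label{thm:all}
Let $X=X(x)\ge100$. Then \eqref{eq:WUD} holds uniformly for all $q\le X$ coprime to $6$ if and only if
\[ c_0\frac{\log_2x}{\log_2X}-\log_3x\to\infty. \]
In particular, for fixed $c>0$, one may take $X=\exp((\log x)^{c/\log_3x})$ if and only if $c<c_0$.
\end{thm}

We also obtain an upper bound with no restriction on the modulus.

\begin{thm}\label{thm:upper}
For large $x$, all $q\ge1$, and all $a$ coprime to $q$, we have $N(x;q,a)\ll x/\phi(q)+x/Q(x)$.
\end{thm}

Taking for $q$ a prime exceeding $x$, we recover Pomerance's theorem \cite{Pom80,Pom89} that no integer has more than $x/L(x)^{1+o(1)}$ $\phi$-preimages up to $x$, where $L(x)=x^{\log_3x/\log_2x}$.

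The proof of Theorem \ref{thm:main} has two parts. When $n$ has a large prime factor, we sum over that prime first, following Banks--Harman--Shparlinski \cite{BHS} and \cite{LPS}, but with Gallagher's prime number theorem. We then sieve the second largest prime factor, and average the resulting singular series using the mixing idea of \cite{PS23}. (That inputs with few large prime factors can obstruct uniformity was observed for other functions in \cite{PS23,SR}.) The remaining, smooth, $n$ can far outnumber $x/q$, so they cannot be discarded. For these we impose the congruence on the large prime factors of $\phi(n)$. This is combined with Rankin's method, as applied to totients in \cite{Pom80,Pom89,BFPS}. The way we distribute prime factors among the shifted primes resembles arguments of Pollack \cite{Pol19,Pol26}.

It was pointed out in \cite{LPS} that uniformity for prime moduli should fail past $L(x)^{1+o(1)}$. Theorem \ref{thm:prime} goes beyond $L(x)$ by the factor $x^{\log_4x/\log_2x}$. The Erd\H{o}s--Pomerance construction of popular totients \cite{Pom80} indicates that this is the true limit.

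\begin{prop}\label{prop:sharp}
Assume that, as $u\to\infty$, the number of primes $P\le e^{u^2}$ for which $P-1$ has no prime factor exceeding $e^u$ is at least
\begin{equation}\label{eq:hyp}
\exp\big(u^2-u(\log u+\log_2u-1+o(1))\big).
\end{equation}
Fix $\epsilon>0$. Then $\max_{p\nmid a}N(x;p,a)/(x/p)\to\infty$ as $x\to\infty$, uniformly for primes $p\ge Q(x)x^{\epsilon/\log_2x}$.
\end{prop}

By \cite{CEP}, \eqref{eq:hyp} is the size of the corresponding count of all integers. So the hypothesis is a case of the usual conjecture that shifted primes are smooth about as often as integers are. We do not prove it, and the optimality of $Q(x)$ is therefore conditional. Theorems \ref{thm:main}--\ref{thm:upper} do not depend on it.

\subsection*{Notation and conventions}
The letters $p,\ell,P$ denote primes, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$. An integer is \textsf{$u$-smooth} if it has no prime factor exceeding $u$, and \textsf{$u$-rough} if all its prime factors exceed $u$. We write $\Omega(n)$ for the number of prime factors of $n$, and $\Omega_u(n)$ for the number exceeding $u$, both counted with multiplicity. For an interval $I$, put $\li(I)=\int_Idt/\log t$. Throughout, $x$ is large. Terms $o(1)$ are uniform in everything except parameters declared fixed.

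\section{Preparation}
For any $q\ge1$, let
\[ \PP=\{P:(P-1,q)=1\},\qquad \NN=\{n\le x:(\phi(n),q)=1\}, \]
\[ \Pi=\exp\Big(\sum_{P\le x,\,P\in\PP}\frac1P\Big),\qquad H=\frac{x\Pi}{\log x},\qquad K=\frac{\log x}{\log Q}\sim\frac{\log_2x}{\log_3x}. \]
Thus $x/\log x\le H\ll x$. The set $\NN$ is closed under taking divisors, and its elements are composed of primes from $\PP$. Hence $\sum_{m\in\NN}1/m\ll\Pi$. More generally, for $u\ge10$ and $s\ge0$, Rankin's trick with exponent $1/\log u$ gives
\begin{equation}\label{eq:rankin}
\sum_{\substack{m\in\NN\\ \text{$u$-smooth part of $m$}\,>\,u^s}}\frac1m\ll\Pi e^{-s}.
\end{equation}

The Brun--Titchmarsh inequality \cite[Theorem 3.9]{MV} says that an interval of length $t\ge2q$ contains $O(t/(\phi(q)\log(t/q)))$ primes from any class mod $q$. Brun's sieve \cite[Theorem 2.2]{HR} says that removing $\nu(\ell)\le2$ classes modulo each prime $\ell\le t$ from an interval of length $t\ge2$ leaves $O(t\prod_{\ell\le t}(1-\nu(\ell)/\ell))$ integers. It yields, for $t\ge2$ and distinct positive integers $r,s\le x$,
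\begin{align}
\#\{P\le t:P\in\PP\}&\ll\frac t{\log t}\prod_{\ell\mid q,\,\ell\le t}(1-1/\ell),\label{eq:brun1}\\
\#\{\ell\le t:d\ell+1\text{ prime}\}&\ll\frac d{\phi(d)}\frac t{(\log t)^2},\label{eq:brun2}\\
\#\{d\le t:dr+1,\ ds+1\text{ prime}\}&\ll(\log_2x)^2\frac t{(\log t)^2}.\label{eq:brun3}
\end{align}
The following form of Gallagher's theorem \cite{Gal} is contained in Corollary 1.4 of Thorner and Zaman \cite{TZ}.

\begin{lem}\label{lem:gal}
There is an absolute $c>0$ such that, for $q\ge2$, $(b,q)=1$, and $t\ge q^{12}$,
\[ \sum_{\substack{P\le t\\P\equiv b\ (q)}}\log P=\frac t{\phi(q)}\left(1-\psi(b)\frac{t^{\beta-1}}\beta+O\big(e^{-c\log t/\log q}+e^{-c\sqrt{\log t}}\big)\right). \]
Here $\psi$ is a nonprincipal real character mod $q$ and $\beta\in(\frac12,1)$ is a zero of $L(s,\psi)$, both depending only on $q$. The term involving them may be absent.
\end{lem}

From here until the end of \S\ref{sec:main}, we assume $(q,6)=1$ and $5\le q\le Q$. Put
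\[ \alpha=\prod_{\ell\mid q}\Big(1-\frac1{\ell-1}\Big)\asymp\frac{\phi(q)}q,\qquad A=\alpha\log_2x\gg1,\qquad \Delta=(\log_2x)^{-4}, \]
\[ z=\exp((\log_2x)^6),\qquad w=\exp(\sqrt{\log x\log q}),\qquad Y=x^{1/\sqrt K}. \]
Then $z\le w\le Y$ and $w\ge q^{\sqrt K}$. A \textsf{cell} is an interval $I=(t,(1+\Delta)t]$ with $z\le t\le x$. If $t\ge w$ and $(b,q)=1$, then Lemma \ref{lem:gal} gives
\begin{equation}\label{eq:gal}
\#\{P\in I:P\equiv b\ (q)\}=\frac{\li(I)}{\phi(q)}\big(1-\psi(b)t^{\beta-1}+o(1)\big).
\end{equation}
We speak of the \textsf{regular case} if $\beta$ is absent or $\beta\le1-c_1/\log Q$. The middle term in \eqref{eq:gal} is then $o(1)$ for $t\ge Y$. In the remaining \textsf{singular case}, $q$ is exceptional. The character $\psi$ is then induced by the Jacobi symbol modulo a squarefree $f\mid q$, and $f\to\infty$ because $\beta\to1$.

Define
\[ \Sg(r)=\prod_{\ell\mid q}\frac{(\ell-1)(\ell-3+\mathbf 1_{\ell\mid r})}{(\ell-2)^2}\asymp\prod_{\ell\mid(q,r)}\Big(1+\frac1\ell\Big), \]
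so that $1\ll\Sg(r)\ll1/\alpha$.

\begin{lem}\label{lem:sieve}
For every cell $I$, the following hold with relative error $O(1/\log_2x)$.
\begin{enumerate}
\item[(i)] $\#(\PP\cap I)=\alpha\li(I)$.
\item[(ii)] If $d\mid q$ is squarefree, $d\le\log z$, and $(b(b-1),d)=1$, the proportion of $P\in\PP\cap I$ with $P\equiv b\pmod d$ is $\prod_{\ell\mid d}(\ell-2)^{-1}$.
\item[(iii)] If $(av,q)=1$, the proportion of $P\in\PP\cap I$ with $(v(P-1)+a,q)=1$ is $\alpha\Sg(v-a)$.
\end{enumerate}
\end{lem}

\begin{proof}
We sift the primes of $I$ (in (ii), those congruent to $b$ mod $d$) by the primes $\ell\mid q$ (in (ii), those not dividing $d$). In (i) and (ii) we remove the class $1\bmod\ell$. In (iii) we also remove $1-a/v\bmod\ell$, which is a second coprime class unless $\ell\mid v-a$. The stated main terms come from the corresponding products of local densities. Each predicted count is $\gg\li(I)(\log_2x)^{-8}\gg t/(\log t)^3$.

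At most $\log x$ primes $\ell\mid q$ exceed $(\log x)^3$. They remove $O(\li(I)/\log x)$ integers and change the products by a factor $1+O((\log x)^{-2})$, so they may be ignored. For the other $\ell$ we use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, in dimension $2$ and with level $t^{1/3}$. Its relative error is $O(e^{-s})$, where $s=\log t/(9\log_2x)\gg(\log_2x)^5$. Each modulus $k$ carries at most $2^{\omega(k)}$ classes. So the remainders total $O(t/(\log t)^4)$, by the Cauchy--Schwarz inequality and the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}.
\end{proof}

Summing (i) over cells, we find that
\begin{equation}\label{eq:recip}
\sum_{u<P\le x,\ P\in\PP}\frac1P=\alpha\log\frac{\log x}{\log u}+O(\alpha)\qquad(z\le u\le x).
\end{equation}

\begin{lem}\label{lem:mix}
Fix $j\ge1$, and let $(ab,q)=1$. Choose $P_i$ independently and uniformly from $\PP\cap I_i$, where $I_1,\dots,I_j$ are cells, and put $v=b\prod_i(P_i-1)$. The mean of $\Sg(v-a)$ is $1+O(3^{-j})+o(1)$, with an absolute implied constant.
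\end{lem}

\begin{proof}
Let $h$ be multiplicative and supported on the squarefree divisors of $q$, with $h(\ell)=1/(\ell-3)$. The mean is $\Sg(1)\sum_dh(d)\Pr(d\mid v-a)$.

With $\delta=1/\log_2x$, the terms $d>\sqrt z$ contribute at most
\[ z^{-\delta/2}\prod_{\ell\mid q}\Big(1+\frac{\ell^\delta}{\ell-3}\Big)\le z^{-\delta/2}(\log_2x)^{O(1)}=o(1). \]
For $\log z<d\le\sqrt z$, Brun--Titchmarsh applied to $P_1$ gives $\Pr(d\mid v-a)\ll1/(\alpha\phi(d))$. These terms contribute $\ll\alpha^{-1}(\log z)^{-1/2}=o(1)$.

For $d\le\log z$, Lemma \ref{lem:sieve}(ii) gives $\Pr(d\mid v-a)=(1+o(1))\prod_{\ell\mid d}\pi_\ell$. Here $\pi_\ell$ is the probability that $j$ independent uniform elements of $\mathbb F_\ell^\times\setminus\{-1\}$ have product $a/b$. A nonprincipal character $\chi$ has mean $-\chi(-1)/(\ell-2)$ on this set, so
\[ |(\ell-1)\pi_\ell-1|\le(\ell-2)^{1-j}\le3^{1-j}. \]
Completing the sum on $d$, we see that the mean is
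\[ \prod_{\ell\mid q}\frac{(\ell-1)(\ell-3+\pi_\ell)}{(\ell-2)^2}+o(1)=\prod_{\ell\mid q}\big(1+O(3^{-j}\ell^{-2})\big)+o(1).\qedhere \]
\end{proof}

\begin{lem}\label{lem:size}
We have $N(x;q)\asymp\alpha H$. If $A\le3\log_3x$, then $\Pi\ll Ae^A$, and the sum of $1/m$ over the $z$-smooth $m\in\NN$ is $O(A)$.
\end{lem}

\begin{proof}
Since $q$ has at most $\log x$ prime factors, \eqref{eq:brun1} implies that
\begin{equation}\label{eq:Pupper}
\#\{P\le t:P\in\PP\}\ll\Big(\alpha+\frac A{\log t}\Big)\frac t{\log t}.
\end{equation}
Using this for $t>e^{A+2}$, and Mertens' theorem for smaller primes, gives
\[ \sum_{P\le z,\,P\in\PP}1/P\le\log(A+2)+O(1+\alpha\log_3x). \]
Together with \eqref{eq:recip}, this proves the assertions for $A\le3\log_3x$.

Next, \eqref{eq:Pupper} gives $\sum_{P^k\le t,\,P\in\PP}\log P\ll\alpha t+\sqrt{\log x}$. Therefore
\[ (N(x;q)-\sqrt x)\log\sqrt x\le\sum_{n\in\NN}\log n\ll\sum_{m\in\NN}\Big(\frac{\alpha x}m+\sqrt{\log x}\Big), \]
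whence $N(x;q)\ll\alpha H$.

For the lower bound, give weight $1/m$ to each squarefree $m$ composed of primes in $\PP\cap[2,x^{1/10}]$. The total weight is $\gg\Pi$, and the weighted mean of $\log m$ is at most $\frac1{10}\log x+O(1)$. So the $m\le x^{1/3}$ carry at least half of the weight. For each of these, Lemma \ref{lem:sieve}(i) supplies $\gg\alpha x/(m\log x)$ primes $P\in\PP\cap(x/2m,x/m]$. The products $mP$ are distinct elements of $\NN$.
\end{proof}

\section{The criterion for equidistribution: Proof of Theorem \ref{thm:main}}\label{sec:main}
Smooth inputs are controlled by the next result, whose proof is postponed to \S\ref{sec:smooth}.

\begin{prop}\label{prop:smooth}
For all $q\ge1$ and all $a$ coprime to $q$, the number of $Q^2$-smooth $n\le x$ with $\phi(n)\equiv a\pmod q$ is $\ll e^{-K}H(1/q+1/Q)$.
\end{prop}

Fix an integer $J\ge3$, and let $(a,q)=1$. We single out four types of $n\in\NN$:
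\begin{enumerate}
\item[(I)] $n\le x/Q^2$, or the $2Y$-smooth part of $n$ exceeds $x^{1/2}$;
\item[(II)] $P'P''\mid n$ for some primes $z<P'\le P''\le2P'$;
\item[(III)] $n>x/(1+\Delta)^J$;
\item[(IV)] $\Omega_z(n)<J$.
\end{enumerate}

\begin{lem}\label{lem:discard}
The number of $n$ of type \textup{(I)}, \textup{(II)}, or \textup{(III)} with $\phi(n)\equiv a\pmod q$ is $o(\alpha H/\phi(q))$.
\end{lem}

\begin{proof}
Write $n=mP$ with $P=P^+(n)$. By Proposition \ref{prop:smooth} we may assume $P>Q^2$. At the cost of $O(x/Q^2)$ integers, we may also assume that $n>x/Q^2$ and $P\nmid m$. Then $m$ determines $P$ mod $q$, and by Brun--Titchmarsh each $m$ admits
\begin{equation}\label{eq:BT}
\ll\frac{Kx}{m\phi(q)\log x}
\end{equation}
values of $P$.

In type (I), the $2Y$-smooth part of $m$ exceeds $x^{1/3}$, so $\sum1/m\ll\Pi e^{-\sqrt K/4}$ by \eqref{eq:rankin}. In type (III), $P$ lies in an interval of length $J\Delta x/m$, so \eqref{eq:BT} improves by a factor $J\Delta$. In type (II) with $P'P''\mid m$, we have $\sum1/m\ll\Pi\sum_{P'>z}1/(P'\log P')\ll\Pi/\log z$.

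The remaining $n$ of type (II) have $m=m_0P'$ with $P'<P\le2P'$. There are $O(P'/(\phi(q)\log Q))$ choices of $P$. Summing over $Q^2/2<P'\le\sqrt{x/m_0}$ and $m_0\in\NN$ gives $O(x\Pi/(\phi(q)(\log Q)^2))$.

Each contribution is $O_J(H/(\phi(q)(\log_2x)^2))$, and $\alpha\gg1/\log_2x$.
\end{proof}

\subsection{Inputs with few large prime factors}

\begin{lem}\label{lem:few}
For $z\le u\le2Y$,
\begin{equation}\label{eq:fewtotal}
\#\{n\in\NN:\Omega_u(n)<J\}\ll_J\alpha H\big((\log u/\log x)^{\alpha/2}+o(1)\big).
\end{equation}
Moreover, the number of $n$ of type \textup{(IV)} with $\phi(n)\equiv a\pmod q$ is
\begin{equation}\label{eq:fewclass}
\ll_J\frac{\alpha H}{\phi(q)}\Big(\frac{\log_2x}\Pi+o(1)\Big).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:discard} (summed over $a$, for the first claim), we may ignore types (I) and (II). Then $n=mP$ with $P=P^+(n)>x^{1/(4J)}$ and $P\nmid m$. By \eqref{eq:recip},
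\begin{equation}\label{eq:half}
\sum_{\substack{m\in\NN\\\Omega_u(m)<J}}\frac1m\le2^J\sum_{m\in\NN}\frac{2^{-\Omega_u(m)}}m\ll_J\Pi\Big(\frac{\log u}{\log x}\Big)^{\alpha/2}.
\end{equation}
By \eqref{eq:Pupper}, each $m$ admits $O_J(\alpha x/(m\log x))$ primes $P\in\PP$. This proves \eqref{eq:fewtotal}.

Let $\mathcal M$ be the set of $m\in\NN$ with $\Omega_z(m)<J$ and no repeated prime factor exceeding $z$. The congruence $\phi(mP)\equiv a$ forces $\phi(m)+a\equiv P\phi(m)$ to be coprime to $q$. So by Brun--Titchmarsh, \eqref{eq:fewclass} will follow from
\[ W:=\sum_{\substack{m\in\mathcal M\\(\phi(m)+a,q)=1}}\frac1m\ll_JA+o(\alpha\Pi). \]
If $A>3\log_3x$, then \eqref{eq:half} gives $W\ll_J\Pi(\log_2x)^{-3/2+o(1)}=o(\alpha\Pi)$. So assume $A\le3\log_3x$, in which case $1/\alpha$ exceeds every fixed power of $\log_3x$.

The $z$-smooth $m$ contribute $O(A)$, by Lemma \ref{lem:size}. Any other $m$ is $m'P'$ with $m'\in\mathcal M$, $P'>z$, and $P'\nmid m'$. By Lemma \ref{lem:sieve}(iii), the sum of $1/P'$ for given $m'$ is $O(\alpha A\,\Sg(\phi(m')-a))$. It therefore suffices to show that
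\begin{equation}\label{eq:Ssum}
\sum_{m'\in\mathcal M}\frac{\Sg(\phi(m')-a)}{m'}\ll_J\frac1\alpha.
\end{equation}
If $m'$ has a prime factor exceeding $z$, we sum over that prime first, using Lemma \ref{lem:mix} with $j=1$. Such $m'$ contribute $\ll A\sum_{m''\in\mathcal M}1/m''\ll_JA^{J+1}$, which is acceptable. The $z$-smooth $m'>z^{\log_2x}$ contribute $\ll\Pi/(\alpha\log x)\ll1/\alpha$, by \eqref{eq:rankin} and Lemma \ref{lem:size}.

Finally, for distinct positive integers $v,v'\le z^{\log_2x}$,
\[ \Sg(v-a)\Sg(v'-a)\ll\frac1\alpha\prod_{\ell\mid v-v'}\Big(1+\frac1\ell\Big)\ll\frac{\log_3x}\alpha. \]
Let $v_0$ maximize $\Sg(v-a)$ in this range. Every other $v$ then has $\Sg(v-a)\ll(\log_3x/\alpha)^{1/2}$. So the remaining $m'$ with $\phi(m')\ne v_0$ contribute $\ll A(\log_3x/\alpha)^{1/2}\ll1/\alpha$. Those with $\phi(m')=v_0$ have bounded reciprocal sum, by the classical estimate $\#\{m:\phi(m)\le v_0\}\ll v_0$, and so contribute $O(1/\alpha)$. This proves \eqref{eq:Ssum}.
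\end{proof}

\subsection{Inputs with many large prime factors}
Let $t_k=z(1+\Delta)^k$. Suppose that $0\le k_1<\dots<k_J$ and $m\in\NN$ satisfy
\[ P^+(m)\le t_{k_1},\qquad t_{k_J}\ge Y,\qquad m\prod_it_{k_i+1}\le x. \]
The associated \textsf{box} is the set of products $mP_1\cdots P_J$ with $P_i\in\PP\cap(t_{k_i},t_{k_i+1}]$. The boxes are disjoint subsets of $\NN$, and they cover every $n\in\NN$ not of types (I)--(IV). In the regular case we call every box \textsf{good}. In the singular case, a box is good if $t_{k_{J-1}}\ge w$.

\begin{lem}\label{lem:box}
The proportion of $n$ in a box with $\phi(n)\equiv a\pmod q$ is $O(1/\phi(q))$. For a good box it is $(1+O(3^{-J})+o(1))/\phi(q)$.
\end{lem}

\begin{proof}
Put $v=\phi(m)\prod_{i\le J-2}(P_i-1)$ and $v'=v(P_{J-1}-1)$. The congruence reads $P_J\equiv(v'+a)/v'\pmod q$, and this already implies $P_J\in\PP$. By \eqref{eq:gal} and Lemma \ref{lem:sieve}(i), the proportion of $P_J$ satisfying it is
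\begin{equation}\label{eq:last}
\frac{\mathbf 1_{(v'+a,q)=1}}{\alpha\phi(q)}\Big(1-\psi(v'(v'+a))\,t_{k_J}^{\beta-1}+o(1)\Big).
\end{equation}
By Lemma \ref{lem:sieve}(iii), the indicator has mean $(1+o(1))\alpha\Sg(v-a)$ over $P_{J-1}$. Lemma \ref{lem:mix}, with $j=J-2$, now gives the first claim, and also the second in the regular case.

For a good box in the singular case, it suffices to show that $\psi(v'(v'+a))$ has mean $o(\alpha\Sg(v-a))$ over $P_{J-1}$. Let $F(b)=v(b-1)(v(b-1)+a)$, and let $\mathcal B$ be the set of classes $b$ with $(bF(b),q)=1$. Then $\#\mathcal B=\alpha^2\Sg(v-a)\phi(q)$. We apply \eqref{eq:gal} to $P_{J-1}$, the primes dividing $q$ being negligible. This reduces us to showing that $\psi(F(b))$ and $\psi(bF(b))$ have mean $o(1)$ on $\mathcal B$.

Both means factor over the primes $\ell\mid f$. Modulo $\ell$, each of the two polynomials has degree at most $3$ and a simple root at $1$. By the standard evaluation of quadratic character sums and Hasse's bound, each local factor has absolute value at most $2\sqrt\ell/(\ell-3)$. Hence both means are $O(f^{-1/3})=o(1)$.
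\end{proof}

\subsection{Completion of the proof}
Passing to subsequences, we may assume that one of (a)--(c) holds throughout, and that we are always in the regular case or always in the singular case. Write $N=N(x;q)\asymp\alpha H$. Condition \eqref{eq:crit} says that $\Pi/\log_2x\to\infty$.

Suppose first that $A\to\infty$. By Lemma \ref{lem:discard} and \eqref{eq:fewtotal} with $u=z$, the boxes cover all but $o(N)$ elements of $\NN$. Boxes that are not good occur only in the singular case, where (a) or (b) holds, and their elements have $\Omega_{2w}(n)\le1$. The quantity $(\log 2w/\log x)^{\alpha/2}$ is $\ll K^{-\alpha/4}=o(1)$ under (a), and is $\ll e^{-\epsilon A/4}=o(1)$ under (b). So by \eqref{eq:fewtotal} these boxes have total size $o(N)$. Lemma \ref{lem:box} now shows that
\begin{equation}\label{eq:boxes}
\#\{n\text{ in a box}:\phi(n)\equiv a\ (q)\}=(1+O(3^{-J})+o(1))\frac N{\phi(q)}\qquad(A\to\infty).
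\end{equation}

Assume \eqref{eq:crit}. Then $A\to\infty$ by Lemma \ref{lem:size}. By Lemma \ref{lem:discard} and \eqref{eq:fewclass}, the $n$ outside the boxes contribute $o(N/\phi(q))$ to $N(x;q,a)$. As $J$ is arbitrary, \eqref{eq:WUD} follows.

Conversely, suppose that $\Pi\ll\log_2x$ along a subsequence. By \eqref{eq:recip}, (a) does not hold. Consider $n=P'P$, where
\[ P'\in\PP\cap(z,x^{1/3}],\quad P'\nmid q,\quad \frac x{2P'}<P\le\frac x{P'},\quad P\equiv\frac{P'}{P'-1}\pmod q. \]
All of these have $\phi(n)\equiv1\pmod q$. We claim that their number is
\begin{equation}\label{eq:semi}
\gg_\epsilon\frac{Ax}{\phi(q)\log x}\asymp\frac{\log_2x}\Pi\cdot\frac N{\phi(q)}.
\end{equation}
In the regular case this follows from \eqref{eq:gal} and \eqref{eq:recip}.

In the singular case, (b) holds. There are $\alpha\phi(q)$ classes $b$ with $(b(b-1),q)=1$. On these, each of $\psi(b)$, $\psi(b-1)$, and $\psi(b(b-1))$ has mean $\pm\prod_{\ell\mid f}(\ell-2)^{-1}=o(1)$. So a proportion $\frac14+o(1)$ of them have $\psi(b)=\psi(b/(b-1))=-1$. Restrict $P'$ to these classes and to $(w,x^{1/3}]$. The middle term of \eqref{eq:gal} is then positive for both $P'$ and $P$. Hence $\sum1/P'\gg\alpha\log(\log x/\log w)\gg_\epsilon A$, and \eqref{eq:semi} follows again.

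If $A$ is bounded along a further subsequence, then so is $\Pi$, and \eqref{eq:semi} alone contradicts \eqref{eq:WUD}. Otherwise $A\to\infty$. Products of two primes lie in no box, so we may add \eqref{eq:semi} to \eqref{eq:boxes}. The constant in \eqref{eq:semi} does not depend on $J$. Taking $J$ large gives $\liminf\phi(q)N(x;q,1)/N>1$ along our subsequence, and again \eqref{eq:WUD} fails. \qed

\section{The range of uniformity: Proofs of Theorems \ref{thm:prime}--\ref{thm:upper} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
For $q=p$, condition (a) holds with $\epsilon=\frac12$, and \eqref{eq:crit} follows from \eqref{eq:recip}. It remains to quote \cite[Lemma 3.1]{LPS}: if $x$, $p$, and $\log x/\log p$ tend to infinity, then $N(x;p)\sim x/(\log x)^{1/(p-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Mertens' theorem gives
\begin{equation}\label{eq:mertens}
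\prod_{5\le\ell\le y}\Big(1-\frac1{\ell-1}\Big)=\frac{c_0}{\log y}+O\Big(\frac1{(\log y)^2}\Big).
\end{equation}
Suppose the condition on $X$ holds, and put $y=\log X$. Enlarging $X$ if necessary, we may assume $\log y\ge\sqrt{\log_2x}$. Every $q\le X$ satisfies (b) with $\epsilon=\frac12$, and has at most $y/\log y$ prime factors exceeding $y$. Thus $\alpha\ge c_0/\log y-O((\log y)^{-2})$. By \eqref{eq:recip}, $\log\Pi\ge c_0\log_2x/\log y-O(1)$. So \eqref{eq:crit} holds for every choice of $q=q(x)\le X$ coprime to $6$, and Theorem \ref{thm:main} gives the uniformity claimed.

Conversely, suppose that $c_0\log_2x/\log_2X\le\log_3x+C$ along a sequence of $x$. Define $y\le\log X$ by $c_0\log_2x/\log y=\log_3x+C$, and take $q=\prod_{5\le\ell\le y/2}\ell\le X$. This $q$ satisfies (b) with $\epsilon=\frac12$. By \eqref{eq:brun1}, the primes $P\le z$ contribute $\ll1+\log_2z/\log y\ll1$ to $\log\Pi$. By \eqref{eq:recip} and \eqref{eq:mertens}, the others contribute at most $\log_3x+O(1)$. So \eqref{eq:crit} fails, and with it \eqref{eq:WUD}.
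\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Proposition \ref{prop:smooth}, and after discarding $O(x/Q^2)$ further integers, we may assume that $n=mP$ with $P>\max\{Q^2,P^+(m)\}$. Then $m$ determines $P$ mod $q$. If $q>Q^{3/2}$, the count is at most $\sum_{m\le x/Q^2}(x/(mq)+1)\ll x/Q$. Otherwise, Brun--Titchmarsh bounds the number of $P$ by $O(1/\phi(q))$ times the number of primes $P'\in(x/m,2x/m]$. As $P'>P^+(m)$, the products $mP'$ are distinct integers up to $2x$. So the count is $O(x/\phi(q))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $e^u=\log x/(\log_2x)^2$ and $k=\lfloor\log x/u^2\rfloor$. Let $M$ be the number of primes in the hypothesis. Products of $k$ distinct such primes are at most $x$. Since $\log k\le(1+o(1))u$, their number is at least
\[ (M/k)^k\ge xe^{-u^2}\exp\big(-ku(\log u+\log_2u+o(1))\big)\ge x^{1-o(1/\log_2x)}/Q. \]
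Their totients are $e^u$-smooth, so they take at most $(2\log x)^{\pi(e^u)}=x^{o(1/\log_2x)}$ values. One of these values therefore has at least $x^{1-o(1/\log_2x)}/Q$ preimages up to $x$, and it is coprime to every prime $p>e^u$.
\end{proof}

\section{Smooth inputs: Proof of Proposition \ref{prop:smooth}}\label{sec:smooth}

\subsection{Setup}
Now $q\ge1$ is arbitrary. We may assume $n>x/Q^2$. Let $\rho_T(n)$ be the largest $T$-rough divisor of $\prod_{P\parallel n}(P-1)$. Define the \textsf{level} of $n$ to be the largest integer $U\le U_1:=\lceil2\log Q\rceil$ for which $\rho_{x^{1/U}}(n)<Q^{14}$. Since $n$ is $Q^2$-smooth, $U\ge\lfloor K/2\rfloor$.

Let $N_U$ count the $n$ in the proposition that have level $U$, and put
\[ T=x^{1/U},\qquad T'=x^{1/(U+1)},\qquad V=\frac UK=\frac{\log Q}{\log T},\qquad \vartheta=\frac1q+\frac1Q. \]
Then $V\ge\frac13$, $U^2\ge\log_2x$, and $\log T\ge K/3$. If $U<U_1$, then $\rho_{T'}(n)\ge Q^{14}$.

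For each $U$ we will choose $\xi\in[2,2\log_3x]$, and we set $\eta=\xi/\log T=o(1)$. Let $g$ be completely multiplicative, with $g(\ell)=\ell^\eta$ for $\ell\le T$ and $g(\ell)=1$ for $\ell>T$. Let $G$ be multiplicative, with $G(P)=g(P-1)$ and $G(P^k)=P^{k\eta}$ for $k\ge2$. For $n$ of level $U$,
\begin{equation}\label{eq:Glower}
G(n)\ge(\phi(n)/\rho_T(n))^\eta\ge(x/Q^{17})^\eta=e^{\xi(U-17V)}.
\end{equation}

\begin{lem}\label{lem:G}
Let $Z=Z(\xi)=\exp(\sum_{\ell\le T}(\ell^\eta-1)/\ell)$. Then
\[ \log Z=\frac{e^\xi}\xi\Big(1+O\Big(\frac1\xi\Big)\Big)\qquad\text{and}\qquad\sum_{m\in\NN}\frac{G(m)}m\le\Pi\exp\big(O(e^{2\xi}Z\log U)\big). \]
\end{lem}

\begin{proof}
The primes $\ell\le\sqrt T$ contribute $O(\xi e^{\xi/2})$ to $\log Z$. By the prime number theorem, the others contribute $\int_{\xi/2}^\xi e^v\,dv/v+O(e^\xi/\xi^2)$. This proves the first estimate.

For the second, by an Euler product bound it suffices to show that
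\[ \sum_{P\le x}\frac{g(P-1)-1}P\ll e^{2\xi}Z\log U. \]
The primes $P\le T$ contribute at most $\log Z$. For $P>T$, write $P-1=d\ell$ with $\ell=P^+(P-1)\in(\sqrt y,y]$, where $y\le x^2$ is one of $2,4,16,256,\dots$. Since $g(\ell)\le e^\xi$, \eqref{eq:brun2} shows that a given $y$ contributes
\[ \ll\frac{e^\xi}{\log y}\sum_{P^+(d)\le y}\frac{g(d)}{\phi(d)}\ll e^\xi Z. \]
There are $O(\log U)$ values $y>\sqrt T$. If $y\le\sqrt T$, then $d\ge T^{1/3}$, so we may insert a factor $3\log d/\log T$ in the sum. As $\log d=\sum_{p^k\mid d}\log p$, this multiplies the bound by
\[ \ll\frac1{\log T}\sum_{p\le y,\ k\ge1}\frac{g(p^k)\log p}{\phi(p^k)}\ll e^\xi\frac{\log y}{\log T}. \]
These $y$ therefore contribute $O(e^{2\xi}Z)$ in total.
\end{proof}

For $U=U_1$, take $\xi=2$. Then \eqref{eq:Glower} and Lemma \ref{lem:G} give
\[ N_{U_1}\le xe^{-2(U-17V)}\sum_{n\in\NN}G(n)/n\le x/Q^2, \]
which is acceptable. We split the other levels at $(\log x)^\theta$, where $\theta\in(0,\frac13)$ is an absolute constant to be chosen in the next subsection.

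\subsection{The range $U\le(\log x)^\theta$}
Here we cannot afford to lose a factor of $\log x$, so we must keep track of the primality of the factors of $n$. Take $\xi=\frac12\log_2U$.

For each $P\parallel n$, write $P-1=dr$, where $d$ is $T'$-smooth and $r$ is $T'$-rough. Each $r$ is less than $Q^2$, and their product is at least $Q^{14}$. Choosing greedily, we can write
\[ n=m\prod_{i\le h}(d_ir_i+1)\prod_{i\le h'}(d_i'r_i'+1), \]
where all $r_i,r_i'>1$, and both $R=\prod r_i$ and $R'=\prod r_i'$ lie in $[Q^6,Q^8]$. A $T'$-rough integer up to $Q^8$ has at most $9V$ prime factors, so $h,h'\le9V$. With $D=\prod d_i$ and $D'=\prod d_i'$, \eqref{eq:Glower} gives
\begin{equation}\label{eq:weight1}
1\le e^{-\xi(U-33V)}G(m)(DD')^\eta.
\end{equation}

Let $\mathbf d=(d_1,\dots,d_h)$ be a tuple of $T'$-smooth integers up to $x$. For a coprime class $b\bmod q$ and an integer $k$, let $\mu_{\mathbf d}(b,k)$ be the sum of $1/R$ over the tuples $\mathbf r$ of $T'$-rough integers $r_i>1$ such that
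\[ \text{all $d_ir_i+1$ are prime},\quad Q^6\le R\le Q^8,\quad R\equiv b\ (q),\quad 2^k\le R<2^{k+1}. \]
Put $\|\mu_{\mathbf d}\|^2=\sum_{b,k}\mu_{\mathbf d}(b,k)^2$. Given $m,\mathbf d,\mathbf d'$, the product $RR'$ lies in a determined coprime class $c\bmod q$, and is at most $X_0:=x/(mDD')$. So the number of pairs $(\mathbf r,\mathbf r')$ is at most
\[ \sum_{2^s\le X_0}2^{s+2}\sum_{b,k}\mu_{\mathbf d}(b,k)\mu_{\mathbf d'}(c/b,s-k)\le8X_0\|\mu_{\mathbf d}\|\,\|\mu_{\mathbf d'}\|. \]
Inserting the weight \eqref{eq:weight1}, we obtain
\begin{equation}\label{eq:NUsmall}
N_U\le8xe^{-\xi(U-33V)}\sum_{m\in\NN}\frac{G(m)}m\Big(\sum_{1\le h\le9V}S_h\Big)^2,\qquad S_h:=\sum_{\mathbf d}D^{\eta-1}\|\mu_{\mathbf d}\|.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
S_h^2\le\Big(\sum_{P^+(d)\le T}\frac{d^{2\eta-1}}{\log2d}\Big)^h\sum_{\mathbf d}\|\mu_{\mathbf d}\|^2\prod_{i\le h}\frac{\log2d_i}{d_i}.
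\end{equation}
Splitting at $d=T$ shows that the first sum is $\ll e^{2\xi}\log_2x+Z(2\xi)\ll U^3$. On expanding the square, the second sum is at most
\[ \sum_{\mathbf r,\mathbf s}\frac1{RR^*}\prod_{i\le h}\kappa(r_i,s_i),\qquad\text{where}\quad\kappa(r,s)=\sum_{\substack{d\le x\\dr+1,\ ds+1\text{ prime}}}\frac{\log2d}d. \]
Here $\mathbf r,\mathbf s$ are tuples of $T'$-rough integers exceeding $1$. Their products $R,R^*\in[Q^6,Q^8]$ lie in the same coprime class mod $q$ and satisfy $R/2<R^*<2R$.

If $r\ne s$, then \eqref{eq:brun3} gives $\kappa(r,s)\ll(\log_2x)^3$, so $\kappa(r,s)\le U^7$. Also $\kappa(r,r)\le(\log x)^3\le\sqrt r$, since $r>T'>\exp(\sqrt{\log x})$. Fix $\mathbf r$ and the set $\mathcal I=\{i:s_i=r_i\}$. Put $B=\prod_{i\in\mathcal I}r_i$ and $F=R^*/B$. The summand is then at most $U^{7h}/(RB^{1/2}F)$, and each $F$ arises from at most $h^{9V}\le U^{9V}$ tuples $\mathbf s$.

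The integer $F$ is $T'$-rough, is congruent to $R/B$ mod $q$, and is within a factor $2$ of $R/B$. We claim that
\[ B^{-1/2}\sum_F\frac1F\ll\frac{U^3\vartheta}{\log x}. \]
If $R/B<Q^2$, then $B>Q^4$ and the left side is $O(Q^{-2})$. If $R/B\ge Q^2$ and $q>Q^{3/2}$, it is $O(Q^{-3/2})$. In the remaining case we sift the progression by the primes up to $\min\{T',Q^{1/2}\}$. Brun's sieve gives $\sum1/F\ll U/(\phi(q)\log x)$, and $q/\phi(q)\ll U^2$. This proves the claim.

There are $2^h$ sets $\mathcal I$, and $\sum_{\mathbf r}1/R\le\prod_{T'<\ell\le x}(1-1/\ell)^{-h}\le U^{2h}$. Thus \eqref{eq:CS} gives $S_h^2\le U^{O(V)}\vartheta/\log x$. Since $e^{2\xi}Z\log U=o(U)$, it follows from \eqref{eq:NUsmall} and Lemma \ref{lem:G} that
\[ N_U\le H\vartheta\exp\big(-(\tfrac12+o(1))U\log_2U+C_1V\log U\big), \]
where $C_1\ge1$ is absolute and independent of $\theta$.

In the present range, $\log U/\log_2U\le2\theta K$, so $V\log U\le2\theta U\log_2U$. We choose $\theta=1/(10C_1)$. Then $N_U\le H\vartheta\exp(-\frac14U\log_2U)$, and the sum over $U\ge\lfloor K/2\rfloor$ is $O(e^{-K}H\vartheta)$.

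\subsection{The range $(\log x)^\theta<U<U_1$}
This is the range that determines $Q$. Put $j=\lceil(U+1)/K\rceil\le V+2$, so that $(T')^j\ge Q$. Then $\rho_{T'}(n)$ has a divisor $R\ge Q$ with $\Omega(R)\le j$. Distributing $R$ among the shifted primes, we write
\[ n=m\prod_{i\le h}(d_ir_i+1),\qquad r_1\cdots r_h=R,\qquad1\le h\le j, \]
where the $d_ir_i+1$ are distinct primes not dividing $m$.

Let $g^*$ be completely multiplicative, with $g^*(\ell)=g(\ell)$ for $\ell\le T$ and $g^*(\ell)=1/\log U$ for $\ell>T$. By Mertens' theorem,
\[ \sum_{d\le x}g^*(d)/d\le C_2Z\log T \]
for an absolute constant $C_2$. We have $\Omega_T(d_1\cdots d_h)\le14V$ and $g(R)\le e^{\xi j}$. So \eqref{eq:Glower} gives
\begin{equation}\label{eq:weight2}
1\le e^{-\xi U+O(V\log_3x)}G(m)\prod_{i\le h}g^*(d_i).
\end{equation}

Given $m$ and the $d_i$, the congruence $\phi(m)d_1\cdots d_hR\equiv a$ determines $R$ mod $q$. As $Q\le R\le x/(md_1\cdots d_h)$, there are at most $\vartheta x/(md_1\cdots d_h)$ possibilities for $R$. Each has at most $h^j$ ordered factorizations into $h$ factors. Permuting the indices shows that each $n$ is counted at least $h!$ times. Inserting \eqref{eq:weight2}, we obtain
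\[ N_U\le x\vartheta e^{-\xi U+O(V\log_3x)}\sum_{m\in\NN}\frac{G(m)}m\sum_{1\le h\le j}\frac{h^j}{h!}(C_2Z\log T)^h. \]
Let $M=\max\{U,Z\log T\}$. Our choices of $\xi$ will ensure $M\le\log x$. Since $h^j/h!\le e^hj^{j-h}$ and $V\ge\log_2x$, the sum on $h$ is then at most $e^{O(V)}M^V$. Also $V\log_3x=o(U/\log_3x)$. By Lemma \ref{lem:G},
\begin{equation}\label{eq:NUlarge}
N_U\le x\Pi\vartheta\exp\Big(-\xi U+V\log M+O(e^{2\xi}Z\log U)+o(U/\log_3x)\Big).
\end{equation}
Put $\lambda=\log_3x+\log_4x$ and $\delta=\log_4x/(3\log_3x)$. Then $e^\lambda=\log_2x\log_3x$. By the definition of $Q$, we have $V\log_2x=\lambda U$.

If $U\ge(\log x)^{1-\delta}$, take $\xi=\lambda+1/\log_3x$. Lemma \ref{lem:G} gives $\log Z=(1-(3+o(1))\delta)\log_2x$, so $Z\le U(\log x)^{-\delta}$. Hence $M\le\log x$ and $e^{2\xi}Z\log U=o(U/\log_3x)$. The exponent in \eqref{eq:NUlarge} is at most $-(1+o(1))U/\log_3x$.

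If $U<(\log x)^{1-\delta}$, take $\xi=\lambda+\log(\theta/3)$. Now $Z\le(\log x)^{\theta/2}\le\sqrt U$, so $M\le(\log x)^{1-\delta}$ and $e^{2\xi}Z\log U=o(U)$. The exponent is at most $(-\delta\lambda+O(1))U$. This is less than $-U$, because $\delta\lambda\to\infty$.

In both cases $N_U\le H\vartheta(\log x)\exp(-U/(2\log_3x))$. The sum over $U>(\log x)^\theta$ is $O(e^{-K}H\vartheta)$, and Proposition \ref{prop:smooth} follows. \qed

\begin{thebibliography}{99}
\bibitem{BFPS} W.\,D. Banks, J.\,B. Friedlander, C. Pomerance, and I.\,E. Shparlinski, \emph{Counting integers with a smooth totient}, arXiv:1809.01214.
\bibitem{BHS} W.\,D. Banks, G. Harman, and I.\,E. Shparlinski, \emph{Distributional properties of the largest prime factor}, Michigan Math. J. \textbf{53} (2005), 665--681.
\bibitem{CEP} E.\,R. Canfield, P. Erd\H{o}s, and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.
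\bibitem{Gal} P.\,X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{LPS} N. Lebowitz-Lockard, P. Pollack, and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, arXiv:2105.12850.
\bibitem{MV} H.\,L. Montgomery and R.\,C. Vaughan, \emph{Multiplicative number theory I}, Cambridge Univ. Press, 2007.
\bibitem{Nar} W. Narkiewicz, \emph{On distribution of values of multiplicative functions in residue classes}, Acta Arith. \textbf{12} (1967), 269--279.
\bibitem{Pol19} P. Pollack, \emph{Popular subsets for Euler's $\phi$-function}, Math. Ann. \textbf{374} (2019), 253--271.
\bibitem{Pol26} P. Pollack, \emph{Small values of Carmichael's $\lambda$-function}, arXiv:2606.19132.
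\bibitem{PS23} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, arXiv:2303.14600.
\bibitem{PS24} P. Pollack and A. Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.
\bibitem{Pom80} C. Pomerance, \emph{Popular values of Euler's function}, Mathematika \textbf{27} (1980), 84--89.
\bibitem{Pom89} C. Pomerance, \emph{Two methods in elementary analytic number theory}, Number theory and applications (Banff, 1988), Kluwer, 1989, 135--161.
\bibitem{SR} A. Singha Roy, \emph{Mean values of multiplicative functions and applications to the distribution of the sum of divisors}, arXiv:2311.04324.
\bibitem{TZ} J. Thorner and A. Zaman, \emph{Refinements to the prime number theorem for arithmetic progressions}, arXiv:2108.10878.
\end{thebibliography}

\end{document}
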